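\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}

\title{Periods and Intersections of Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

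\begin{document}

\begin{abstract}
We study the periods of Fano intersections of four or more quadrics in a projective space of odd dimension. We prove that a very general such variety is determined by its rational Hodge structure. For five or more quadrics, every smooth intersection is determined by its infinitesimal variation of Hodge structure. For four quadrics, this holds whenever the discriminant surface is nodal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $m=2g$, and let $W\subset\Sym^2V^*$ be a $c$-dimensional space of quadrics. Assume that $W$ defines a smooth complete intersection $Y$ in $\PP=\PP(V)=\PP^{2g-1}$. Then $Y$ has dimension $n=2g-1-c$, and $K_Y=\cO_Y(2c-2g)$, so $Y$ is Fano exactly when $c<g$. By the Lefschetz theorem, only the middle cohomology of $Y$ depends on $W$. The Torelli problem asks whether this Hodge structure determines $Y$.

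To first order, the periods of $Y$ vary through the cup product
\begin{equation}\label{ivhs}
H^1(Y,T_Y)\otimes H^{n-p,p}_{prim}(Y)\to H^{n-p-1,p+1}_{prim}(Y).
\end{equation}
These maps form the infinitesimal variation of Hodge structure (IVHS) of $Y$. The variational Torelli problem asks whether they determine $Y$.

For two or three quadrics, the Torelli problem has been studied through the discriminant $D\subset\PP(W)$, which parameterizes the singular quadrics containing $Y$.

\begin{thm}\cite{Reid,Donagi1,Debarre}
A smooth intersection of two or three quadrics, of odd dimension at least three, is determined by its principally polarized intermediate Jacobian.
\end{thm}

For three quadrics, the generic statement was proved first by Friedman and Smith \cite{FS}, using the description of the intermediate Jacobian as a Prym variety \cite{Beauville1}. In even dimension, O'Grady \cite{OGrady} related the Hodge structure to that of the double plane branched along $D$, and Laszlo \cite{Laszlo} proved a generic Torelli theorem. A relation with the double cover persists for more quadrics \cite{Terasoma1}. But from $c=4$ on, $D$ is always singular, and the Hodge structure has level $c-1\geq3$. We know of no earlier Torelli theorem, other than the infinitesimal one \cite{Flenner2}, for Fano intersections of four or more quadrics.

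A second approach, due to Carlson and Griffiths \cite{CG} and Donagi \cite{Donagi2}, extracts the equations of a variety from its IVHS. Terasoma \cite{Terasoma2} and Konno \cite{Konno} extended it to complete intersections, under numerical hypotheses on their type. Donagi's method produces polynomials of smaller and smaller degree, and it stalls when the degree of the equations divides the number of variables. For hypersurfaces, see \cite{Voisin} for that case in large degree, and \cite{LZ} for a recent account. Quadrics in an even number of variables present the same difficulty.

In this paper we solve the generic Torelli problem for all $4\leq c<g$. We show that {\it if $Y$ is very general, and $Y'\subset\PP$ is any smooth intersection of $c$ quadrics with $H^n(Y',\QQ)\cong H^n(Y,\QQ)$ as Hodge structures, then $Y'$ is projectively equivalent to $Y$} (Theorem \ref{generic}). No polarization or integral structure is needed. In this form the statement fails for $c=3$.

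The idea is to recover first the coordinates on $W$, and only afterwards those on $V$. In section 2, we describe the IVHS by a bigraded algebra. The first nonzero Hodge group consists of polynomials on $W$. In section 3, we recover their multiplication by a form of the infinitesimal Schottky argument of \cite{CG}. We then apply Donagi's symmetrizer construction with respect to the linear forms on $W$, and obtain $H^0(Y,\cO_Y(2))$. For $c\geq5$, one more step gives the equations of every smooth $Y$ (section 4). For $c=4$, we reconstruct the discriminant surface instead (section 5). The generic Torelli theorem is deduced in section 6. Section 7 gives examples and indicates the cases that our method leaves open.

\section{The Jacobian algebra of an intersection of quadrics}

Throughout sections 2--6, we assume $4\leq c<g$, and put
$$
k=g-c\geq1,\qquad \ell=c-1.
$$
Thus
\begin{equation}\label{dim}
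n=2k+\ell=2k+c-1\geq2k+3.
\end{equation}
We fix an isomorphism $K_Y\cong\cO_Y(-2k)$, so that $\wedge^pT_Y\cong\Omega^{n-p}_Y(2k)$. Put
$$
A=\bigoplus_eH^0(Y,\cO_Y(e))=\Sym V^*/(W),\qquad U=W^*.
$$
Recall that $H^q(Y,\cO_Y(e))=0$ for $0<q<n$. The normal bundle of $Y$ is $N=U\otimes\cO_Y(2)$. We will use two vanishing statements.

\begin{thm}\cite[Satz 8.11]{Flenner1}\label{flenner}
Let $Y$ be a smooth complete intersection of dimension $n$ in a projective space.
\begin{enumerate}
\item If $0<q<n$ and $a+q\neq n$, then $H^q(Y,\Omega_Y^a(t))=0$, unless $t=0$ and $a=q$.
\item If $t<a<n$, then $H^0(Y,\Omega^a_Y(t))=0$.
\end{enumerate}
\end{thm}

In particular, $H^0(Y,T_Y)=H^0(Y,\Omega_Y^{n-1}(2k))=0$.

\begin{lem}\label{bott}
Let $a\geq1$ and $0\leq q<n$. Then $H^q(Y,\Omega^a_\PP|_Y(t))=0$, unless either $q=0$ and $t>a$, or $t=2(a-q)$.
\end{lem}
\begin{proof}
By the Koszul resolution of $\cO_Y$, it suffices to consider the groups $H^{q+b}(\PP,\Omega_\PP^a(t-2b))$ for $0\leq b\leq c$. Here $q+b<\dim\PP$. By Bott's formula, such a group vanishes unless $q+b=0$ and $t>a$, or $q+b=a$ and $t=2b$.
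\end{proof}

\begin{defn}
The Jacobian algebra of $Y$ is the commutative bigraded algebra $R=\bigoplus R_{e,p}$, where
$$
R_{e,p}=H^p(Y,\wedge^pT_Y(e-2p))\cong H^p(Y,\Omega_Y^{n-p}(2k+e-2p)).
$$
We put $T=R_{2,1}$ and $H_s=R_{2s,k+s}$.
\end{defn}

Thus $R_{e,0}=A_e$, $T=H^1(Y,T_Y)$, and $H_s=H^{n-k-s,k+s}(Y)$. The maps (\ref{ivhs}) are given by multiplication in $R$, up to signs depending only on $p$. The groups $H_0$ and $H_\ell$ are primitive, since $k\neq n/2$. We have $R_{2\ell,n}=H^n(Y,K_Y)\cong\CC$, and by Serre duality the product
\begin{equation}\label{serre}
R_{e,p}\times R_{2\ell-e,n-p}\to R_{2\ell,n}
\end{equation}
is a perfect pairing.

The class $\eta\in H^1(Y,T_Y\otimes N^*)$ of the normal sequence is a linear map $U\to R_{0,1}$. It gives an algebra homomorphism
$$
\rho:A\otimes\Sym U\to R.
$$
Let $F\in\Sym^2V^*\otimes U$ be the element given by the inclusion of $W$. Each $v\in V$ defines a derivative $\partial_vF\in A_1\otimes U$. Let $C_{e,p}$ be the part of bidegree $(e,p)$ of the Koszul complex of these elements. Its term of homological degree $j$ is
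$$
\wedge^jV\otimes A_{e-j}\otimes\Sym^{p-j}U.
$$
The next proposition is a case of the usual description of the cohomology of a complete intersection by a Jacobian ring (cf. \cite{Terasoma2,Konno}). We prove the part that we need.

\begin{prop}\label{jacobian}
The following statements hold.
\begin{enumerate}
\item $\rho$ identifies $\Sym^pU$ with $R_{0,p}$ for $p\leq2k$. In particular, $H_0=\Sym^kU$.
\item $\rho:A_2\otimes U\to T$ is surjective. Its kernel $\fg$ is the image of $\End V=V\otimes A_1$ under $v\otimes x\mapsto x\,\partial_vF$, and $\fg\cong\End V/\CC\,\mathrm{id}$.
\item The product $\Sym^\ell T\to R_{2\ell,\ell}$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
Define a vector bundle $E$ on $Y$ by
\begin{equation}\label{E}
0\to E\to V\otimes\cO_Y(1)\xrightarrow{dF}N\to0.
\end{equation}
The Euler sequence gives exact sequences
\begin{equation}\label{euler}
0\to\wedge^{p-1}T_Y\to\wedge^pE\to\wedge^pT_Y\to0.
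\end{equation}
The $p$-th exterior power of (\ref{E}) is a right resolution of $\wedge^pE$ of length $p$, with terms $\wedge^j(V\otimes\cO_Y(1))\otimes\Sym^{p-j}N$. These are sums of line bundles $\cO_Y(t)$, so they have no intermediate cohomology. Twisting by $\cO_Y(e-2p)$ and taking sections, we get
\begin{equation}\label{homology}
H_j(C_{e,p})\cong H^{p-j}(Y,\wedge^pE(e-2p)),\qquad 1\leq p\leq n-1.
\end{equation}
The Yoneda class of the resolution is a nonzero multiple of the $p$-th power of the class of (\ref{E}). Hence, for $j=0$, the composite of (\ref{homology}) with the map to $R_{e,p}$ is induced by $\rho$, up to a nonzero constant.

By (\ref{euler}), this composite is bijective if $H^p$ and $H^{p+1}$ of $\Omega_Y^{n-p+1}(t)$ vanish, where $t=2k+e-2p$. By Theorem \ref{flenner}, they do vanish for $1\leq p\leq n-2$, unless $t=0$ and $2p\in\{n,n+1\}$.

Take $(e,p)=(0,p)$ with $1\leq p\leq2k$. Then $t=0$ only for $p=k<n/2$. Since $H_0(C_{0,p})=\Sym^pU$, this proves (1).

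For $(e,p)=(2,1)$ and $(e,p)=(2\ell,\ell)$, we have $t=2k\neq0$ and $p\leq n-2$. The first case gives (2), because the kernel of $V\otimes A_1\to A_2\otimes U$ is $H^0(Y,E)=\CC\,\mathrm{id}$. The second case gives (3), because $A_{2\ell}\otimes\Sym^\ell U$ is spanned by products of $\ell$ elements of $A_2\otimes U$.
\end{proof}

From now on we omit $\rho$ from the notation.

\section{Symmetrizers}

The following proposition says that the linear forms on $W$ can be cancelled in a suitable range of degrees.

\begin{prop}\label{cancel}
The following statements hold.
\begin{enumerate}
\item Let $e\in\{2,4\}$ with $e<c$, and let $0\leq p\leq k+e/2-1$. If $z\in R_{e,p}$ and $Uz=0$, then $z=0$.
\item Let $\xi:U\to T$ be a linear map such that $\xi(y)y'=\xi(y')y$ in $R_{2,2}$ for all $y,y'\in U$. Then there is a unique $a\in A_2$ with $\xi(y)=ay$ for all $y$.
\end{enumerate}
\end{prop}
\begin{proof}
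Put $t=2k+e-2p$ and $\cB=\Omega_\PP^{n-p}|_Y(t)$. The conormal sequence gives a decreasing filtration $\cB=\cB^0\supset\cB^1\supset\cdots$, with graded pieces
$$
\gr^a=\wedge^aU^*\otimes\Omega_Y^{n-p-a}(t-2a).
$$
Thus $H^{p+a}(\gr^a)=\wedge^aU^*\otimes R_{e,p+a}$. The extension class of $\cB^a/\cB^{a+2}$ is given by contraction with $\eta$. So the connecting map
$$
\delta:H^{p+a}(\gr^a)\to H^{p+a+1}(\gr^{a+1})
$$
is, up to sign, the Koszul differential for the action of $U$ on $R$.

To prove (1), note that $n\geq2k+e$ by (\ref{dim}). We claim that $H^{p+1}(\gr^a)=0$ for $a\geq2$. By Theorem \ref{flenner}, this can fail only if $t=2a$ and $p+1=n-p-a$. These equalities give $n=2k+e+1-a<2k+e$, which is impossible. Hence $H^{p+1}(\cB^2)=0$. Since $\delta z=0$, it follows that $z$ lifts to $H^p(\cB)$.

This last group vanishes by Lemma \ref{bott}. Indeed, if $p=0$, then $t=2k+e\leq n$. Moreover, the equality $t=2(n-2p)$ would give $n=p+k+e/2<2k+e$. Thus $z=0$.

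To prove (2), take $e=2$ and $p=0$. Then $\xi\in H^1(\gr^1)$ and $\delta\xi=0$. For $a\geq3$, the group $H^2(\gr^a)$ vanishes unless $a=k+1$ and $n-a=2$. This would give $n=k+3$, contrary to (\ref{dim}). So $H^2(\cB^3)=0$, and $\xi$ lifts to $H^1(\cB^1)$. By Lemma \ref{bott}, $H^1(\cB)=0$, since $n\neq k+2$. Hence the lift comes from $H^0(\gr^0)=A_2$. Uniqueness follows from (1).
\end{proof}

Applying part (1) for $e=2$ and $p=k,\dots,1$, we recover the infinitesimal Torelli theorem in our case.

\begin{cor}\label{infinitesimal}
The map $T\to\Hom(H_0,H_1)$ is injective.
\end{cor}

Let $Y'\subset\PP$ be a second smooth intersection of $c$ quadrics. We mark the objects attached to it with a prime.

\begin{defn}
An isomorphism $\phi$ from the IVHS of $Y$ to that of $Y'$ consists of linear isomorphisms $T\to T'$ and $H^{n-p,p}_{prim}(Y)\to H^{n-p,p}_{prim}(Y')$, for all $p$, which intertwine the maps (\ref{ivhs}).
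\end{defn}

\begin{thm}\label{segre}
Let $\phi$ be an isomorphism from the IVHS of $Y$ to that of $Y'$. Then there are linear isomorphisms $\alpha:U\to U'$ and $\beta:A_2\to A_2'$ such that
$$
\phi|_{H_0}=\Sym^k\alpha,\qquad \phi(ay)=\beta(a)\alpha(y)\quad(a\in A_2,\ y\in U).
$$
\end{thm}
\begin{proof}
We first recover the polynomial structure of $H_0$.

\begin{lem}
Let $L$ be the image of $\Sym^\ell T$ in $\Hom(H_0,H_\ell)$. The kernels of the rank one elements of $L$ are exactly the hyperplanes
$$
\{u\in\Sym^kU\mid u(w)=0\},\qquad 0\neq w\in W.
$$
\end{lem}
\begin{proof}
By (\ref{serre}), we have $H_\ell=H_0^*$ and $R_{2\ell,\ell}=R_{0,2k}^*$. So by Proposition \ref{jacobian}, $L$ is the space of bilinear forms
$$
(u,u')\mapsto\lambda(uu'),\qquad\lambda\in(\Sym^{2k}U)^*.
$$
Evaluation at $w\neq0$ gives a form of rank one with the stated kernel. Conversely, suppose that $\lambda(uu')=\mu(u)\mu(u')$ for some nonzero $\mu\in(\Sym^kU)^*$. Then $\mu$ satisfies the quadratic equations of the $k$-th Veronese embedding of $\PP(W)$. So $\mu$ is evaluation at a point of $W$.
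\end{proof}

Since $\phi$ carries $L$ onto $L'$, the transpose of $\phi|_{H_0}$ identifies the two Veronese varieties. An isomorphism of projective spaces is linear, so $\phi|_{H_0}$ is a scalar multiple of $\Sym^k\alpha$ for some $\alpha$. We absorb the scalar into $\alpha$.

Now let $\Xi$ be the space of linear maps $\xi:U\to T$ such that
$$
\xi(y)\cdot(y'u)=\xi(y')\cdot(yu)\quad\text{in }H_1,\qquad y,y'\in U,\ u\in\Sym^{k-1}U.
$$
This condition involves only the IVHS and the identification $H_0=\Sym^kU$. Therefore $\xi\mapsto\phi\circ\xi\circ\alpha^{-1}$ maps $\Xi$ isomorphically onto $\Xi'$.

The condition says that $\xi(y)y'-\xi(y')y\in R_{2,2}$ is killed by $\Sym^{k-1}U$. By Proposition \ref{cancel}(1), applied for $p=k,\dots,2$, this element is zero. By Proposition \ref{cancel}(2), the map $a\mapsto(y\mapsto ay)$ is then an isomorphism $A_2\to\Xi$. The same holds for $Y'$, and we let $\beta$ be the composite $A_2\cong\Xi\cong\Xi'\cong A_2'$.
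\end{proof}

\section{Five or more quadrics}

\begin{thm}\label{five}
Let $5\leq c<g$, and let $Y,Y'\subset\PP^{2g-1}$ be smooth intersections of $c$ quadrics. If they have isomorphic IVHS, then they are projectively equivalent.
\end{thm}
\begin{proof}
Let $I$ be the kernel of the product $\Sym^2A_2\to A_4$. Take an element $\sum_ia_i\cdot b_i$ of $\Sym^2A_2$, with image $q\in A_4$. For $y,y'\in U$ and $u\in H_0$, we have
$$
\sum_i(a_iy)\cdot\big((b_iy')\cdot u\big)=q\,yy'u\quad\text{in }H_2.
$$
So the left side vanishes for all $y,y',u$ if and only if $q$ is killed by $\Sym^{k+2}U$. Since $c>4$, Proposition \ref{cancel}(1) applies with $e=4$ and $p=k+1,\dots,0$. It shows that this happens if and only if $q=0$.

The left side involves only the IVHS and the map $A_2\otimes U\to T$. By Theorem \ref{segre}, it follows that $\Sym^2\beta$ carries $I$ onto $I'$.

Now $\PP(A_2^*)$ is the linear subspace $W^\perp$ of $\PP(\Sym^2V)$. It meets the Veronese variety exactly in the image of $Y$. The quadrics in $I$ vanish on this image, and they include the restrictions of the equations of the Veronese variety. So their common zero set is $Y$, and likewise for $Y'$. Hence $Y\cong Y'$. Both varieties are linearly normal, and their Picard groups are generated by $\cO(1)$. So the isomorphism is induced by a projective transformation.
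\end{proof}

\section{Webs of quadrics}

In this section $c=4$, so that $\PP(W)=\PP^3$. The cancellation used in section 4 is no longer available, and we work with the subspace $\fg\subset A_2\otimes U$ instead.

For $w\in W$, let $Q_w:V\to V^*$ be the associated symmetric map. Put $\Delta(w)=\det Q_w$. By Bertini's theorem, a general quadric in $W$ is smooth, so $\Delta\neq0$. Let $D=\{\Delta=0\}\subset\PP(W)$, and let $\Sigma$ be the locus where $Q_w$ has corank at least two. We have
\begin{equation}\label{derivative}
\partial_{w'}\Delta(w)=\tr\big(\adj(Q_w)\,Q_{w'}\big).
\end{equation}
This vanishes for $w\in\Sigma$. If $Q_w$ has kernel $\CC x$, then it is a fixed nonzero multiple of $w'(x)$. It cannot then vanish for all $w'$, for otherwise $[x]$ would be a point of $Y$ at which $dw=0$. Hence $\Sigma=\mathrm{Sing}\,D$.

In the space of all quadrics, the locus of corank two has codimension three, and the determinant has a transversal node along it. The locus of corank at least three has codimension six. So for general $W$, the surface $D$ has only nodes.

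\begin{thm}\label{four}
Let $g\geq5$, and let $Y,Y'\subset\PP^{2g-1}$ be smooth intersections of four quadrics. Assume that the discriminant surface of $Y$ has only nodes. If $Y$ and $Y'$ have isomorphic IVHS, then they are projectively equivalent.
\end{thm}
\begin{proof}
By Theorem \ref{segre}, $\beta\otimes\alpha$ carries $\fg$ onto $\fg'$. The inclusion $\fg\subset A_2\otimes U$ defines a map $\psi:\fg\otimes\cO(-1)\to A_2\otimes\cO$ of bundles on $\PP(W)$. Let $\Lambda$ be the kernel of $\fg\otimes U\to A_2\otimes\Sym^2U$. We get a complex
\begin{equation}\label{monad}
\Lambda\otimes\cO(-2)\xrightarrow{\sigma}\fg\otimes\cO(-1)\xrightarrow{\psi}A_2\otimes\cO.
\end{equation}
After identifying $\PP(W)$ with $\PP(W')$ by $\alpha$, the complexes of $Y$ and $Y'$ are isomorphic. The next two lemmas hold for any smooth $Y$.

\begin{lem}\label{sigma}
We have $\Lambda\cong\wedge^2V$. Viewing $B\in\wedge^2V$ as a skew map $V^*\to V$, the map $\sigma$ is given at $w$ by $B\mapsto BQ_w$ modulo scalars. It fails to be injective on fibers exactly along $\Sigma$.
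\end{lem}
\begin{proof}
Suppose that $BQ_w=\lambda\,\mathrm{id}$. If $\lambda\neq0$, then $B=\lambda Q_w^{-1}$ is both symmetric and skew, which is absurd. So $\lambda=0$, and $B\in\wedge^2(\ker Q_w)$. Thus the last assertion follows from the others.

Consider the complex $C_{2,2}$:
$$
\wedge^2V\to\End V\otimes U\to A_2\otimes\Sym^2U.
$$
Its first map sends $B$ to $(w\mapsto BQ_w)$, up to a constant. By (\ref{homology}), its middle homology is $H^1(Y,\wedge^2E(-2))$. We have $H^1(Y,T_Y(-2))=U$, and
$$
H^1(Y,\wedge^2T_Y(-2))=H^1(Y,\Omega_Y^{n-2}(2k-2))=0
$$
by Theorem \ref{flenner}. So by (\ref{euler}), the middle homology has dimension at most $\dim U$.

The subspace $\mathrm{id}\otimes U$ consists of cycles. By the first paragraph, applied at a point off $D$, the space $\wedge^2V$ injects into $\End V\otimes U$ and meets $\mathrm{id}\otimes U$ trivially. So the space of cycles is $\wedge^2V\oplus(\mathrm{id}\otimes U)$. Dividing by $\mathrm{id}\otimes U$ gives $\Lambda\cong\wedge^2V$.
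\end{proof}

Since $\Sigma$ is finite, the lemma shows that $\Sigma'$ is finite too. We now recover the Jacobian ideal of $\Delta$ from the sheaf of logarithmic vector fields of $D$, much as in \cite{UY}.

\begin{lem}\label{partials}
If $\Sigma$ is finite, then the complex (\ref{monad}) determines the span $J\subset\Sym^{m-1}U$ of the partial derivatives of $\Delta$.
\end{lem}
\begin{proof}
Put $P^\circ=\PP(W)-\Sigma$ and $D^\circ=D-\Sigma$. On $P^\circ$ we have an exact sequence
\begin{equation}\label{resolution}
\begin{aligned}
0\to\wedge^2V\otimes\cO(-2)\to\End V\otimes\cO(-1)&\to\Sym^2V^*\otimes\cO\\
&\to\cO_{D^\circ}(m-1)\to0.
\end{aligned}
\end{equation}
The maps are $B\mapsto BQ_w$, $\gamma\mapsto Q_w\gamma+\gamma^tQ_w$, and $q\mapsto\tr(\adj(Q_w)\,q)$. To check exactness, choose a local frame in which $Q_w=\mathrm{diag}(f,1,\dots,1)$, where $f$ is a local equation of $D$. The image of the second map then consists of the symmetric matrices whose $(1,1)$ entry is divisible by $f$. This is the kernel of the third map, which is surjective. Also, if $Q_w\gamma$ is skew, then its first row and column are divisible by $f$. So $\gamma=BQ_w$ for a unique skew $B$.

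Let $\cG=\ker\psi/\im\sigma$ on $P^\circ$. Recall that $A_2=\Sym^2V^*/W$ and $\fg=\End V/\CC\,\mathrm{id}$. By (\ref{derivative}) and (\ref{resolution}),
$$
\cG\cong\{w'\in W\otimes\cO\mid\partial_{w'}\Delta\equiv0\bmod\Delta\}/\cO(-1),
$$
where $\cO(-1)$ is the tautological subbundle. By Euler's identity, this quotient is isomorphic to the kernel of
$$
d\Delta:W\otimes\cO\to\cO(m-1).
$$
The map $d\Delta$ is surjective on $P^\circ$. Dualizing, we get
$$
0\to\cO(1-m)\xrightarrow{d\Delta}U\otimes\cO\to\cG^*\to0.
$$
As $\Sigma$ has codimension three, $H^0$ and $H^1$ of $\cO(1-m)$ on $P^\circ$ are the same as on $\PP^3$, hence zero. Therefore $H^0(P^\circ,\cG^*)\cong U$, and the last sequence is the evaluation sequence of $\cG^*$. So the kernel of evaluation is isomorphic to $\cO(1-m)$. In any basis of $H^0(P^\circ,\cG^*)$, its inclusion is given by four forms that span $J$.
\end{proof}

Thus $\alpha$ identifies $J$ with $J'$. It follows that $\Delta$ and $\Delta'$ are linearly equivalent, by an argument of Donagi \cite{Donagi2} which does not require smoothness. Indeed, put $\Delta_t=(1-t)\Delta+t\Delta'$. The partial derivatives of $\Delta_t$ span $J$ for all $t$ in a Zariski open subset of $\CC$ containing $0$ and $1$. For such $t$, the tangent space at $\Delta_t$ to its $GL(W)$-orbit is $U\cdot J$. This space is independent of $t$, and it contains $\Delta'-\Delta$. By Mather's lemma, these $\Delta_t$ lie in one orbit.

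We may therefore choose a new identification of $W$ with $W'$ for which $\Delta=\Delta'$. It remains to show that the nodal surface $D$ has only one symmetric determinantal representation of this kind. We use cokernel sheaves, as in \cite{Catanese,Beauville2}. Define $\cC$ by
\begin{equation}\label{coker}
0\to V\otimes\cO(-1)\xrightarrow{Q}V^*\otimes\cO\to\cC\to0,
\end{equation}
and define $\cC'$ likewise. These are Cohen--Macaulay sheaves of rank one on the normal surface $D$, hence reflexive. Since $\Sigma=\mathrm{Sing}\,D=\Sigma'$, neither is locally free at any node.

The local class group of a node is $\ZZ/2$. So $\cL=\mathcal Hom(\cC,\cC')$ is a line bundle on $D$. The cokernel in (\ref{resolution}) is $\Sym^2\cC$. Hence $\cC^{\otimes2}\cong\cO(m-1)\cong\cC'^{\otimes2}$ on $D^\circ$, and $\cL^{\otimes2}$ is trivial on $D$. By the Lefschetz theorem, $D$ is simply connected. So $\cL$ is trivial, and $\cC\cong\cC'$.

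As (\ref{coker}) is the evaluation sequence of $\cC$, this isomorphism gives constant invertible matrices $h_1,h_2$ with $Q'_w=h_1Q_wh_2$ for all $w$. After a change of coordinates for $Y'$, we may assume that $Q'_w=Q_wh$ with $h\in GL(V)$. The symmetry of $Q'_w$ gives $Q_wh=h^tQ_w$. Choose a square root $s$ of $h$ which is a polynomial in $h$. Then $Q_ws=s^tQ_w$, so that
$$
Q'_w=Q_ws^2=s^tQ_ws.
$$
Thus $s$ maps $Y'$ onto $Y$.
\end{proof}

\section{The generic Torelli theorem}

Let $S$ be the open subset of the Grassmannian of $c$-planes in $\Sym^2V^*$ parameterizing smooth complete intersections. As usual, a very general point of $S$ means a point outside a countable union of proper closed subvarieties. We pass from the variational statements to the generic one in the standard way \cite{Donagi2,CDT,Voisin}.

\begin{thm}\label{generic}
Let $4\leq c<g$, and let $Y\subset\PP^{2g-1}$ be a very general intersection of $c$ quadrics. Let $Y'\subset\PP^{2g-1}$ be any smooth intersection of $c$ quadrics. If $H^n(Y,\QQ)$ and $H^n(Y',\QQ)$ are isomorphic as Hodge structures, then $Y$ and $Y'$ are projectively equivalent.
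\end{thm}
\begin{proof}
Polarizable rational Hodge structures form a semisimple category, so the primitive parts are isomorphic as well. Let $\mathbb H$ be the variation of primitive Hodge structures on $S$. By \cite{CDK}, the locus of Hodge classes of the variation $\Hom(pr_1^*\mathbb H,pr_2^*\mathbb H)$ on $S\times S$ is a countable union of algebraic varieties.

Stratifying the components on which the class is invertible, we obtain countably many smooth varieties $Z_i$, with morphisms $b_i,b_i':Z_i\to S$ and isomorphisms of variations
$$
\gamma_i:b_i^*\mathbb H\to b_i'^*\mathbb H.
$$
Every pair with isomorphic primitive Hodge structures is of the form $(b_i(z),b_i'(z))$. By generic smoothness, $b_i$ is a submersion over the complement of a proper closed subset $S_i\subset S$, with empty preimage if $b_i$ is not dominant. Choose $W$ outside all the $S_i$. If $c=4$, require also that $D$ be nodal.

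Write $(W,W')=(b_i(z),b_i'(z))$. The tangent space of $S$ at $W$ is $A_2\otimes U$, and it maps onto $T$ by Proposition \ref{jacobian}(2). So the tangent space of $Z_i$ at $z$ maps onto $T$. Since $\gamma_i$ is flat and preserves the Hodge filtrations, it conjugates the operators by which $T$ acts in (\ref{ivhs}) into those by which $T'$ acts.

Both actions are faithful by Corollary \ref{infinitesimal}, and $\dim T=\dim T'$ by Proposition \ref{jacobian}(2). Hence $\gamma_i$ induces an isomorphism of IVHS. Now apply Theorem \ref{five} if $c\geq5$, and Theorem \ref{four} if $c=4$.
\end{proof}

\section{Examples and remaining cases}

\begin{exm} Four quadrics in $\PP^9$.
\end{exm}

This is the smallest case of Theorem \ref{generic}. Here $Y$ is a Fano fivefold of index two, with $k=1$ and Euler characteristic $-320$. Thus
$$
h^{4,1}=4,\qquad h^{3,2}=159,\qquad\dim T=4\cdot51-99=105.
$$
We have $H^{4,1}(Y)=U$, and the symmetrizer of $T\otimes H^{4,1}\to H^{3,2}$ is the $51$-dimensional space $A_2$. For general $Y$, the surface reconstructed in section 5 has degree $10$ and $165$ nodes.

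\begin{exm} Diagonal quadrics.
\end{exm}

Let $(a_{ji})$ be a $c\times2g$ matrix whose maximal minors are all nonzero. The quadrics $\sum_ia_{ji}x_i^2$ define a smooth $Y$, whose discriminant is a union of $2g$ hyperplanes. Theorem \ref{five} makes no assumption on the discriminant. So for $5\leq c<g$, the IVHS distinguishes $Y$ among all smooth intersections of $c$ quadrics.

\begin{exm} Three quadrics.
\end{exm}

For $c=3$, the rational Hodge structure of a general $Y$ depends only on the plane curve $D$ \cite{OGrady}. A general plane curve of degree $2g\geq4$ has several inequivalent symmetric determinantal representations, one for each theta characteristic without sections \cite{Beauville2}. So Theorem \ref{generic} does not extend to $c=3$. The argument of section 5 breaks down because $\mathrm{Pic}(D)$ now has $2$-torsion.

\medskip

We do not treat an odd number of variables, or the range $c\geq g$. Our proof starts from the fact that the first nonzero Hodge group is a symmetric power of $W^*$ of positive degree, and this fails in those cases.

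\end{document}
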